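\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}
\DeclareMathOperator{\RD}{ReachDiam}
\newcommand{\eps}{\varepsilon}

\title{Reachability Diameter Without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachability diameter ($\RD$) of a directed graph is its largest finite distance. The central finding of Bals, Blikstad, Dadush, Nazari, and Schmidt (2026) is a separation. Under fine-grained hypotheses, \emph{weighted} graphs admit no polynomial approximation of $\RD$ in time $O(n^{\omega-\eps})$, while \emph{unweighted} graphs admit an $n^{1/2+o(1)}$-approximation in near-linear time. We prove both sides from scratch.

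The known proofs of the unweighted side rest on the recursive shortcut set construction of Jambulapati, Liu, and Sidford. We instead cut a topological order into $O(\sqrt n)$ blocks and search from one random vertex in each. A half-page analysis gives the stronger factor $O(\sqrt n)$, in linear time and with constant success probability. On the weighted side we keep the original gadget and derive both lower bounds from one short lemma.
\end{abstract}

\section{Introduction}

The classical diameter of a directed graph is infinite as soon as some vertex cannot reach another. The following variant, named by Haeupler, Jiang, and Saranurak~\cite{HJS}, stays informative on every directed graph.

\begin{definition*}[Reachability Diameter]
For a directed graph $G$, let $\RD(G)=\max\{d(u,v): u,v\in V(G),\ d(u,v)<\infty\}$.
\end{definition*}

Bals et al.~\cite{BBDNS} began the study of its complexity and showed that edge weights change the problem drastically. Their Theorems~1 and~2 exclude every polynomial approximation below matrix multiplication time in weighted graphs. Their Theorem~9 gives an $n^{1/2+o(1)}$-approximation in near-linear time in unweighted graphs. The lower bounds are direct reductions, and nearly all the technical weight of the separation lies in the algorithm. We start by recalling how that algorithm is analyzed.

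\paragraph{Earlier Proofs of the Upper Bound.}
The algorithm of~\cite{BBDNS} adapts the shortcut set construction of Jambulapati, Liu, and Sidford (JLS)~\cite{JLS}, which refines that of Fineman~\cite{Fineman}. It samples pivots at a rate that grows with the recursion depth, groups the vertices by their reachability to and from the pivots, and recurses on the groups. The hard step is to show that a path breaks into only $n^{1/2+o(1)}$ fragments over the whole recursion. This step and the running time bound are imported from~\cite{JLS}. Ashvinkumar et al.~\cite{ABPS} give another proof of the fragment bound, which still uses the key Lemma~4.4 of~\cite{JLS}.

Recently, Tierno and Yang~\cite{TY} improved the factor to $n^{1/3+o(1)}$. They combine the JLS recursion, the analysis of~\cite{ABPS}, and a search procedure of Cohen~\cite{Cohen}.

\paragraph{Why Shortcut Sets Are Not Needed.}
A shortcut set has to deal with \emph{every} fragment of a path. A diameter estimate only has to find \emph{one} long fragment, and for this a partition fixed in advance is enough.

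Cut a topological order of a DAG into $\sqrt n$ intervals of $\sqrt n$ vertices, and pick a random vertex in each. Searching from all picked vertices, each within its own interval, takes linear time in total. A shortest path of length $D$ breaks into at most $\sqrt n$ fragments, so most of its vertices lie in fragments of length $\Omega(D/\sqrt n)$. Once $D$ exceeds a constant times $\sqrt n$, one of these fragments is likely to contain a picked vertex. For smaller $D$, the answer $1$ is good enough.

\paragraph{Connections with Known Techniques.}
Intervals of a topological order preserve distances. This fact underlies the min-diameter algorithm of Abboud, Vassilevska Williams, and Wang~\cite{AVW}. It is also used in~\cite{BBDNS}, and a partition into many intervals appears in~\cite{BKV}. Searching both ways from a vertex between two endpoints is folklore (cf.\ Observation~21 of~\cite{BBDNS}). Tierno and Yang~\cite{TY} already exploit, inside the JLS recursion, that a single sample landing on a long fragment suffices. To our knowledge, it has not been observed that fixed intervals can replace the recursion altogether.

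\section{Our Results}

We prove both sides of the separation at full strength. The only outside tools are BFS and the linear-time computation of strongly connected components. Table~\ref{tab:algos} compares the upper bounds.

\begin{table}[ht]
\centering
\begin{tabular}{llll}\toprule
\textbf{Approx.} & \textbf{Running time} & \textbf{Ref.} & \textbf{Technique}\\\midrule
$n^{1/2+o(1)}$ & $\tilde O(n+m)$ & \cite{BBDNS} & JLS recursion\\
$n^{1/3+o(1)}$ & $\tilde O(n+m)$ & \cite{TY} & JLS recursion + Cohen's search\\\midrule
$O(\sqrt n)$ & $O((n+m)\log n)$ & Cor.~\ref{cor:whp} & Fixed blocks, repeated\\
$O(\sqrt{n\log n})$ & $O(n+m)$ & Cor.~\ref{cor:whp} & Fixed blocks, one run\\\bottomrule
\end{tabular}
\caption{Algorithms for $\RD$ in unweighted directed graphs. All succeed with high probability.}
\label{tab:algos}
\end{table}

\subsection{Weighted Graphs}

The first theorem contains the main hardness result of~\cite{BBDNS} (their Theorem~1) and its companion (their Theorem~2). The hypotheses are stated in Section~\ref{sec:hyp}.

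\begin{restatable}{theorem}{thmLower}\label{thm:lower}
Assume the simplicial vertex hypothesis or the high-dimensional OV hypothesis. Then for no $\eps>0$ is there a $\mathrm{poly}(n)$-approximation of $\RD$ in time $O(n^{\omega-\eps})$, even on DAGs with positive integer weights.
\end{restatable}

Our gain here is modest. One lemma replaces two constructions and their separate case analyses. For the simplicial vertex problem, however, it produces the same four-layer graph as~\cite{BBDNS}, who build on~\cite{DJVW,Ducoffe}. We claim a shorter argument but no new gadget.

\subsection{Unweighted Graphs}

For the upper bound, both the algorithm and its analysis are new.

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
There is a randomized algorithm that, given an unweighted directed graph $G$ and an integer $k\ge1$, outputs an estimate $\hat D\le\RD(G)$ in time $O(n+m)$. With probability at least $1-e^{-k^2/n}$, it satisfies $\hat D\ge\RD(G)/(10k)$.
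\end{restatable}

\begin{restatable}{corollary}{corWhp}\label{cor:whp}
In unweighted directed graphs, $\RD$ can be approximated with high probability
\begin{enumerate}
\item[(1)] within $O(\sqrt n)$ in time $O((n+m)\log n)$,
\item[(2)] within $O(\sqrt{n\log n})$ in time $O(n+m)$, and
\item[(3)] within $10k$ in time $O((n/k^2)(n+m)\log n)$, for every integer $1\le k\le\lceil\sqrt n\,\rceil$.
\end{enumerate}
\end{restatable}

Each of (1) and (2) implies Theorem~9 of~\cite{BBDNS}. For comparison with (3), their sampling algorithm needs time $\tilde O(nm/k)$, although it gives the stronger guarantee of additive error $k$.

\subsection{Open Problems and Technical Challenges}

\paragraph{Fewer Layers for the Lower Bound.}
There is an obstacle to shrinking the four-layer graph. Its three-layer analogue tests whether $M\le XZ$ for Boolean matrices $M,X,Z$, and this test is an instance of high-dimensional OV (cf.~\cite{GLZ}). To see this, append the $u$-th unit vector to row $u$ of $X$, and append the negation of column $v$ of $M$ to column $v$ of $Z$. The resulting vectors are orthogonal exactly when $(XZ)_{uv}=0$ and $M_{uv}=1$.

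A three-layer proof of this form would therefore reduce the simplicial vertex problem tightly to high-dimensional OV. We know of no such reduction, and~\cite{KS,NTV} discuss why tight reductions among these problems may be difficult.

\paragraph{Below the Square Root.}
Our argument does not reach the factor of Tierno and Yang.

\begin{openproblem}
Can a non-recursive partition give an $n^{1/3+o(1)}$-approximation in near-linear time?
\end{openproblem}

\section{Preliminaries}

Graphs have $n$ vertices, $m\ge1$ edges, and no loops. Isolated vertices do not affect $\RD$, and discarding them gives $n\le2m$. A \emph{$c$-approximation} of $D$ is a number in $[D/c,D]$. High probability means probability at least $1-n^{-a}$ for an arbitrary fixed $a\ge1$. Matrix products are Boolean, and $\le$ between matrices is entrywise.

The strongly connected components (SCCs) of a directed graph can be listed in time $O(n+m)$ in \emph{topological order}, meaning that no edge leads from a later SCC to an earlier one~\cite{Tarjan}.

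\subsection{Hypotheses for Conditional Lower Bounds}\label{sec:hyp}

Let $\omega$ be the matrix multiplication exponent. We use the same hypotheses as~\cite{BBDNS}; see~\cite{KS,NTV} for background. To exclude randomized algorithms, read them as statements about randomized algorithms.

\begin{hypothesis}[SV]
For no $\eps>0$ can one decide in time $O(n^{\omega-\eps})$ whether an undirected graph has a \emph{simplicial} vertex, that is, a vertex whose neighbors are pairwise adjacent.
\end{hypothesis}

\begin{hypothesis}[HD-OV]
For no $\eps>0$ can one decide in time $O(n^{\omega-\eps})$ whether two sets of $n$ vectors in $\{0,1\}^{\Theta(n)}$ contain an orthogonal pair with one vector from each set.
\end{hypothesis}

\section{Weighted Graphs}

Let $X,Y,Z,M$ be Boolean matrices indexed by $V_1\times V_2$, $V_2\times V_3$, $V_3\times V_4$, and $V_1\times V_4$, for disjoint sets $V_1,\dots,V_4$. Let $W>3$. Turn each $1$-entry into an edge from its row to its column, of weight $W$ for $M$ and of weight $1$ otherwise. Call the resulting DAG $H$.

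\begin{lemma}\label{lem:product}
If $M\le XYZ$, then $\RD(H)\le3$. Otherwise $\RD(H)=W$.
\end{lemma}

\begin{proof}
An edge of $M$ goes from a source to a sink, so every path is either one such edge or has weight at most $3$. Hence a finite distance $d(u,v)$ exceeds $3$ exactly when $M_{uv}=1$ and $(XYZ)_{uv}=0$, and it then equals $W$.
\end{proof}

\thmLower*

\begin{proof}
Let $c$ be an integer bound on the approximation factor for graphs with $|V(H)|$ vertices, and set $W=3c+1$. By Lemma~\ref{lem:product}, the estimate for $H$ exceeds $3$ if and only if $M\not\le XYZ$. Both problems have this form.
\begin{itemize}
\item For SV, let $A$ and $\bar A$ be the adjacency matrices of the graph and its complement, both with zero diagonal. The entry $(A\bar AA)_{vv}$ is $1$ exactly when $v$ has two distinct non-adjacent neighbors. So a simplicial vertex exists if and only if $I\not\le A\bar AA$.
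\item For HD-OV, let the two sets be the rows of $A$ and the columns of $B$, and let $J$ be the all-ones matrix. An orthogonal pair exists if and only if $J\not\le AIB$.
\end{itemize}
In both cases $H$ has $O(n)$ vertices and is built in time $O(n^2)$. If $\omega>2$, an $O(n^{\omega-\eps})$-time approximation therefore refutes both hypotheses.

If $\omega=2$, the theorem holds unconditionally. A complete bipartite DAG with unit weights has $\RD$ equal to $1$, and raising any one weight to $c+1$ makes it $c+1$. Thus a $c$-approximation must read $\Omega(n^2)$ weights.
\end{proof}

In the SV instance only $n$ edges have weight $W$. The reduction thus stays quadratic even for $c=2^{O(n)}$, which recovers the extension to exponential factors noted in~\cite{BBDNS}.

\section{Unweighted Graphs}

We now give the block-based algorithm. To handle cycles, we never cut through an SCC. This can create oversized blocks, but in such a block every starting vertex is a good one.

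\begin{algorithm}[ht]
\textbf{Input:} Unweighted directed graph $G$, integer $k\ge1$

\textbf{Output:} Estimate $\hat D$ of $\RD(G)$

\begin{enumerate}
\item[(1)] Scan the SCCs in topological order and group them into \emph{blocks}. Add an SCC to the current block if the result has at most $n/k$ vertices. Otherwise, start a new block with it.
\item[(2)] In each block $B$, independently pick a uniformly random vertex $s_B$. Run a forward and a backward BFS from $s_B$ in $G[B]$.
\end{enumerate}

Return the maximum of $1$ and all BFS depths.
\caption{Block-based sampling.}\label{alg:blocks}
\end{algorithm}

\thmUpper*

\begin{proof}
We analyze Algorithm~\ref{alg:blocks} and write $D=\RD(G)$.

\medskip\noindent\textbf{Running time.} The blocks are disjoint, so all searches together take time $O(n+m)$.

\medskip\noindent\textbf{Correctness.} Each block is a single SCC or has at most $n/k$ vertices. Any two consecutive blocks together have more than $n/k$ vertices, so there are at most $2k+1\le3k$ blocks. No edge leads back to an earlier block, so every path meets each block in a contiguous, possibly empty, subpath. In particular, distances in $G[B]$ are distances in $G$. As $D\ge1$, this gives $\hat D\le D$.

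Let $r=D/(10k)$. We want $\hat D\ge r$, and since $\hat D\ge1$ we may assume $r>1$. Fix a shortest path $P$ of length $D$, and let $p_B$ be its number of vertices in block $B$. Call $B$ \emph{rich} if $p_B\ge3r$. The blocks that are not rich contain at most $3k\cdot3r=9kr$ of the $10kr+1$ vertices of $P$. Therefore
\begin{equation}\label{eq:mass}
\sum_{B\text{ rich}}p_B>kr>k.
\end{equation}

Let $B$ be rich, and let $x$ and $y$ be the first and last vertex of $P$ in $B$. If $x$ reaches $s_B$ and $s_B$ reaches $y$, then
\[
d(x,s_B)+d(s_B,y)\ge d(x,y)=p_B-1>2r,
\]
so one of the two searches from $s_B$ has depth greater than $r$. This happens whenever $B$ is a single SCC, and whenever $s_B$ lies on $P$.

Hence $\hat D<r$ is possible only if every rich block has at most $n/k$ vertices and each of their samples misses $P$. By independence and~\eqref{eq:mass},
\[
\Pr[\hat D<r]\le\prod_{B\text{ rich}}\Bigl(1-\frac{p_B}{|B|}\Bigr)
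\le\exp\Bigl(-\frac kn\sum_{B\text{ rich}}p_B\Bigr)\le e^{-k^2/n}.\qedhere
\]
\end{proof}

\corWhp*

\begin{proof}
The estimate never exceeds $\RD(G)$, so we can take the maximum over $t$ independent runs. This fails with probability at most $e^{-tk^2/n}$. Choosing $t=\lceil a(n/k^2)\ln n\rceil$ gives (3), and (1) is the case $k=\lceil\sqrt n\,\rceil$. For (2), take $t=1$ and $k=\lceil\sqrt{an\ln n}\,\rceil$.
\end{proof}

The two proofs also show where the separation comes from. Cutting a path into blocks discards fewer than $3k$ of its edges, which costs little when each edge has length $1$. In Lemma~\ref{lem:product}, a single edge carries the entire diameter.

\end{document}
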